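\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Diophantine stability and random sets of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pagano and Sofos found the second order term in the number of conics
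$sx_0^2+tx_1^2=x_2^2$ that are Diophantine stable over a fixed number field.
We give a short proof of their formula, with a smaller error term. Local
solubility is detected by a random set of primes, and Hal\'asz's theorem
replaces all information on primes in progressions to growing moduli.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Following Mazur--Rubin~\cite{MR}, a variety $V/\Q$ is called
\textit{Diophantine stable} over a number field $L$ if $V(L)=V(\Q)$.
Pagano--Sofos~\cite{PS} showed that almost all of the conics
\[
C_{s,t}:\quad sx_0^2+tx_1^2=x_2^2
\]
are stable over a given $L$, and they counted the exceptions. The purpose of
this paper is to give a simpler proof of their theorem.

Let $G$ be the Galois group of the normal closure of $L/\Q$. It permutes the
set $X_L$ of conjugates of a primitive element of $L$. Write $\delta_L$ for
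the proportion of elements of $G$ having an orbit of odd length on $X_L$; the
identity is such an element, so $\delta_L>0$. Write $\cA_L$ for the set of
primes whose decomposition groups have no orbit of odd length on $X_L$. The
Hilbert symbols over $\Q_p$ and $\R$ are denoted by $(\cdot,\cdot)_p$ and
$(\cdot,\cdot)_\R$, and $\mu_p$ is the probability that $(x,y)_p=1$ for
Haar-random $x,y\in\Z_p$. Infinite products over primes are taken in
increasing order.

\begin{theorem}\label{thm:main}
Let $L\neq\Q$ be a number field and let $a,b\in\{1,-1\}$, where $a=b=-1$ is
allowed only if $L$ is totally complex. For $B\geq3$ we have
\[
\#\left\{(s,t)\in\Z^2:
\begin{array}{l}0<as\leq B,\ 0<bt\leq B,\\ C_{s,t}(L)=C_{s,t}(\Q)\end{array}
\right\}
=B^2-\frac{c_LB^2}{(\log B)^{\delta_L}}
\left(1+O_L\left(\frac1{(\log B)^{\eta_L}}\right)\right),
\]
where $\eta_L=1/5$ if $\delta_L=1$, $\eta_L=\min\{1/5,2-2\delta_L\}$ if
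$\delta_L<1$, and
\[
c_L=\frac{1+\one(\delta_L=1)\,(a,b)_\R\prod_{p\in\cA_L}(2\mu_p-1)}
{\Gamma(1-\delta_L/2)^2}
\prod_p\Big(1-\frac1p\Big)^{-\delta_L}
\begin{cases}\mu_p,&p\notin\cA_L,\\1,&p\in\cA_L.\end{cases}
\]
\end{theorem}

This contains \cite[Theorem 1.1]{PS}, which is the same formula with relative
error $O_{A,L}((\log\log\log B)^{-A})$ for every $A>0$.

\subsection{The analytic result}

For a set of primes $\cP$ and signs $a,b$ put
\[
N(B,\cP)=\#\{(s,t)\in\N^2:\ s,t\leq B,\ (as,bt)_p=1\text{ for all }p\in\cP\}.
\]
As in~\cite{PS}, Theorem~\ref{thm:main} reduces to estimating this quantity
when $\cP$ is the complement of $\cA_L$.

\begin{theorem}\label{thm:analytic}
Let $0<\varpi\leq1$ and let $\cP$ be a set of primes such that
\begin{equation}\label{eq:density}
\sum_{p\leq x,\ p\in\cP}\log p=\varpi x+O\Big(\frac{x}{(\log x)^3}\Big)
\qquad(x\geq2).
\end{equation}
Then for all $a,b\in\{1,-1\}$, $\epsilon>0$ and $B\geq3$ we have
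\[
N(B,\cP)=c(\cP)\frac{B^2}{(\log B)^{\varpi}}
+(a,b)_\R\,c^*(\cP)\frac{B^2}{(\log B)^{2-\varpi}}
+O_{\cP,\epsilon}\Big(\frac{B^2}{(\log B)^{3/4+\varpi/2-\epsilon}}\Big),
\]
where $c(\cP)>0$ and $c^*(\cP)$ are given by
\begin{align*}
c(\cP)&=\frac1{\Gamma(1-\varpi/2)^2}\prod_p\Big(1-\frac1p\Big)^{-\varpi}
\begin{cases}\mu_p,&p\in\cP,\\1,&p\notin\cP,\end{cases}\\
c^*(\cP)&=\frac1{\Gamma(\varpi/2)^2}\prod_p\Big(1-\frac1p\Big)^{\varpi-2}
\begin{cases}\mu_p,&p\in\cP,\\2\mu_p-1,&p\notin\cP.\end{cases}
\end{align*}
\end{theorem}

The case where $\cP$ contains every prime goes back to a question of
Serre~\cite{SerreBr}, and was treated by Friedlander--Iwaniec~\cite{FI}. For
generalisations of that case see Chan--Koymans--Rome~\cite{CKR} and
Sofos~\cite{Sofos}. Other sets $\cP$ are handled in \cite[Theorem 1.6]{PS},
under the assumption that sums of Dirichlet characters over $\cP$ can be
estimated uniformly in the conductor. Theorem~\ref{thm:analytic} shows that the
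trivial character is enough.

\begin{example}
For $L=\Q(\sqrt{-1})$ the relevant set $\cP$ consists of the primes
$p\equiv1\bmod4$. The number of unstable conics in each quadrant is
$c_LB^2(\log B)^{-1/2}+O_\epsilon(B^2(\log B)^{-1+\epsilon})$. Here $\cP$
correlates with a non-principal character, but this needs no separate
treatment in our argument.
\end{example}

\subsection{Random sets of primes}\label{s:method}

For a set of primes $S$ let $(x,y)_S=\prod_{p\in S}(x,y)_p$. Choose
$S\subseteq\cP$ at random, keeping each prime of $\cP$ independently with
probability $1/2$. The expectation of $(x,y)_S$ is
$\prod_{p\in\cP}\frac12(1+(x,y)_p)$, so that
\begin{equation}\label{eq:detector}
N(B,\cP)=\E\sum_{s,t\leq B}(as,bt)_S.
\end{equation}
We estimate the right-hand side in three steps.
\begin{enumerate}
\item \textbf{Split}: for each fixed $S$, only those pairs matter in which
$s$ and $t$ both have a small $S$-part, or both have a small part prime to $S$.
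Hilbert reciprocity interchanges the two cases.
\item \textbf{Average}: after taking the expectation, each local symbol may be
replaced by its mean over the $p$-adic units.
\item \textbf{Evaluate}: what remains is the sum of one fixed multiplicative
function of $(s,t)$.
\end{enumerate}

Two features keep the proof short. First, a fixed $S$ factors every integer
uniquely, and no coprimality conditions link the factors. We therefore never
reduce to square-free coprime variables, as is done in \cite{CKR,PS,Sofos}. In
particular, the geometric-large sieve and the $W$-trick of \cite{PS,Sofos} are
not needed.

Second, the probability that $p\notin S$ lies within $1/4$ of the constant
$3/4$, whatever $\cP$ is. By Hal\'asz's theorem this alone saves almost
$(\log B)^{3/4}$ in each twisted sum, while the untwisted sum is smaller than
its length by a factor of order at most $(\log B)^{1/2}$. This replaces the
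uniform Chebotarev theorem, the discriminant bounds and the theorems of
Heilbronn and Siegel on exceptional zeros that are used in~\cite{PS}.

Several ideas are borrowed. The first step is a form of the character sum
method of Heath-Brown~\cite{HB}, Fouvry--Kl\"uners~\cite{FK} and
Friedlander--Iwaniec~\cite{FI}. Its division into ranges follows \cite{FI,PS},
and reciprocity is used in~\cite{PS} to identify the second main term.
Frei--Sofos~\cite{FS} also work directly with products of Hilbert symbols,
split them by reciprocity, and exploit the vanishing of their local means. The
reduction in \S\ref{s:cft} is that of~\cite{PS}.

We use no result from these papers. Apart from elementary prime number
estimates and classical facts on conics and Hilbert symbols, we quote three
general theorems: Hal\'asz's inequality, the Landau--Selberg--Delange formula
for a fixed function, and Chebotarev's theorem for a fixed field.

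\section{Three estimates}\label{s:tools}

We begin with a standard bilinear bound; compare \cite[Lemma 2]{FI}. The usual
proof by H\"older's inequality is included for completeness. For $d,n\in\N$
let $J(d,n)$ be the Jacobi symbol $(\frac nd)$ if $d$ is odd, and $0$ if $d$ is
even.

\begin{lemma}\label{lem:bilinear}
For $X,Y\geq1$ and $\alpha_d,\beta_n\in[-1,1]$ we have
\[
\Sigma:=\sum_{d\leq X}\sum_{n\leq Y}\alpha_d\beta_nJ(d,n)
\ll\frac{XY(\log2XY)^2}{\min\{X,Y\}^{1/8}}.
\]
\end{lemma}

\begin{proof}
The function $J$ is completely multiplicative in each variable. If one variable
is fixed at a non-square $k$, then in the other $J$ is either zero or a
non-principal character of modulus at most $4k$, so its partial sums are
$O(k)$. We use only these symmetric properties and $J\in[-1,1]$, hence we may
assume that $X\leq Y$. By H\"older's inequality,
\[
\Sigma^4\leq X^3\sum_{d\leq X}\Big(\sum_{n\leq Y}\beta_nJ(d,n)\Big)^4
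\leq X^3\sum_{r\leq Y^4}\tau_4(r)\Big|\sum_{d\leq X}J(d,r)\Big|,
\]
where $\tau_4$ is the fourfold divisor function. Cauchy's inequality and
$\sum_{r\leq x}\tau_4(r)^2\ll x(\log2x)^{15}$ give
\[
\Sigma^8\ll X^6Y^4(\log2Y)^{15}\sum_{d,d'\leq X}\ \sum_{r\leq Y^4}J(dd',r).
\]
There are $O(X\log2X)$ pairs with $dd'$ a square, and for every other pair the
inner sum is $O(X^2)$. Thus $\Sigma^8\ll X^7Y^8(\log2Y)^{16}$.
\end{proof}

In the rest of this section we are given $\theta_p\in[0,1]$ for every prime
$p$, and we put
\begin{equation}\label{eq:f}
f(n)=\prod_{p\mid n}\theta_p,\qquad
G_p(X)=\sum_{i\geq0}f(p^i)X^i=1+\frac{\theta_pX}{1-X}.
\end{equation}
We use Hal\'asz's theorem in the following form, which is
\cite[Corollary 1]{GS} with $T=\log x$. If $h$ is multiplicative, $|h|\leq1$
and $x\geq3$, then
\begin{equation}\label{eq:halasz}
\frac1x\sum_{m\leq x}h(m)\ll\frac{1+M}{\exp(M)}+\frac{\log\log x}{\log x},
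\qquad M=\min_{|y|\leq2\log x}\sum_{p\leq x}\frac{1-\Re(h(p)p^{-iy})}p,
\end{equation}
with an absolute implied constant.

\begin{lemma}\label{lem:twist}
Suppose that there is $\lambda\in[0,1]$ such that
\begin{equation}\label{eq:narrow}
|\theta_p-\lambda|\leq1/4\quad\text{for all }p.
\end{equation}
Let $x\geq3$, let $n\leq x^2$ be a positive integer and let $\chi$ be a
non-principal Dirichlet character of modulus $q\leq(\log x)^{300}$. Then for
every $\epsilon>0$ we have
\[
\sum_{m\leq x}f(mn)\chi(m)\ll_\epsilon f(n)\,x(\log x)^{-3/4+\epsilon}.
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is large. We have $f(mn)=f(n)g(m)$, where
$g(m)=\prod_{p\mid m,\,p\nmid n}\theta_p$ is multiplicative. We shall apply
\eqref{eq:halasz} to $h=g\chi$.

Let $|y|\leq2\log x$ and $w=1+1/\log x+iy$. In the series for $L(w,\chi)$ we
bound the terms of index at most $q|w|$ trivially. The other terms contribute
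$O(1)$ by partial summation, since the partial sums of $\chi$ are at most $q$
in modulus. Hence $L(w,\chi)\ll\log(q|w|)\ll\log\log x$. By the Euler product
and Mertens' estimates,
\[
\Re\sum_{p\leq x}\frac{\chi(p)}{p^{1+iy}}
=\log|L(w,\chi)|+O(1)\leq\log\log\log x+O(1).
\]
Since $n$ has $O(\log x)$ prime factors, we also have
$\sum_{p\mid n}1/p\leq\log\log\log x+O(1)$. Writing
$g(p)=\lambda+(g(p)-\lambda)$, we deduce that
\begin{align*}
\Re\sum_{p\leq x}\frac{g(p)\chi(p)}{p^{1+iy}}
&\leq\lambda\,\Re\sum_{p\leq x}\frac{\chi(p)}{p^{1+iy}}
+\frac14\sum_{p\leq x}\frac1p+\sum_{p\mid n}\frac1p\\
&\leq\frac14\log\log x+2\log\log\log x+O(1).
\end{align*}
Thus $M\geq\frac34\log\log x-2\log\log\log x-O(1)$, and \eqref{eq:halasz} gives
the result.
\end{proof}

The last estimate is the Landau--Selberg--Delange formula. It follows from
\cite[Theorem 1]{GK} on taking $k=1$ and $A=3$ there.

\begin{lemma}\label{lem:LSD}
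Suppose that there is $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:kappa}
\sum_{p\leq x}\theta_p\log p=\kappa x+O\Big(\frac{x}{(\log x)^3}\Big)
\qquad(x\geq2).
\end{equation}
Then for $x\geq2$ we have
\[
\Phi(x):=\sum_{n\leq x}f(n)
=x(\log x)^{\kappa-1}\Big(K+O_f\Big(\frac1{\log x}\Big)\Big),\qquad
K=\frac1{\Gamma(\kappa)}\prod_p\Big(1-\frac1p\Big)^{\kappa}G_p(1/p).
\]
\end{lemma}

\section{Character sums}\label{s:sums}

We now carry out the three steps of \S\ref{s:method}. Fix $a,b\in\{1,-1\}$. We
may assume that $B$ is large, and we put $z=(\log B)^{48}$. For a set of primes
$S$ we write $S'$ for its complement in the set of all primes, and
$n_S=\prod_{p\in S}p^{v_p(n)}$ for the $S$-part of $n\in\N$.

The following facts are in \cite[Chapter III]{SerreCourse}. The Hilbert symbol
is bimultiplicative, and for $u,v\in\Z_p^\times$ it is given by
\begin{equation}\label{eq:hilbert}
(p^iu,p^jv)_p=
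\begin{cases}
\big(\frac{-1}p\big)^{ij}\big(\frac up\big)^j\big(\frac vp\big)^i,&p\neq2,\\[3pt]
(-1)^{(u-1)(v-1)/4+j(u^2-1)/8+i(v^2-1)/8},&p=2.
\end{cases}
\end{equation}
Hilbert reciprocity states that
\begin{equation}\label{eq:reciprocity}
(as,bt)_S=(a,b)_\R\,(as,bt)_{S'}\qquad(s,t\in\N).
\end{equation}

Let $[x,y]_p$ be the mean of $(xu,yv)_p$ over $u,v\in\Z_p^\times$, and let
$[x,y]_S=\prod_{p\in S}[x,y]_p$. Clearly $[x,y]_p$ depends only on $v_p(x)$ and
$v_p(y)$. If $i$ is odd, then \eqref{eq:hilbert} changes sign when $v$ is
multiplied by a quadratic non-residue, or by $5$ in the case $p=2$. The same
holds for $j$ and $u$. Hence
\begin{equation}\label{eq:mean}
[p^i,p^j]_p=
\begin{cases}
0,&i\text{ or }j\text{ odd},\\
1,&i,j\text{ even and }p\neq2,\\
1/2,&i,j\text{ even and }p=2.
\end{cases}
\end{equation}
Integrating the Hilbert symbol over $\Z_p^2$ now gives\footnote{In particular
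$\mu_2=11/18$. The value $13/18$ appears in the preprint~\cite{PS}; this does
not affect their main theorem, which is stated in terms of $\mu_p$.}
\begin{equation}\label{eq:mu}
2\mu_p-1=\Big(1-\frac1p\Big)^2\sum_{i,j\geq0}\frac{[p^i,p^j]_p}{p^{i+j}}
=[1,1]_p\Big(1+\frac1p\Big)^{-2}.
\end{equation}

\subsection{First step: split}

Define
\[
D(S)=\sum_{\substack{s,t\leq B\\ s_S,\,t_S\leq z}}(as,bt)_S.
\]

\begin{lemma}\label{lem:split}
For every set of primes $S$ we have, with an absolute implied constant,
\[
\sum_{s,t\leq B}(as,bt)_S=D(S)+(a,b)_\R\,D(S')+O\Big(\frac{B^2}{(\log B)^2}\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:reciprocity} the statements for $S$ and $S'$ are equivalent, so we
may assume that $2\notin S$. Write $s=dm$ and $t=en$ with $d=s_S$ and $e=t_S$.
Then $d,e$ run over the integers composed of primes in $S$, and $m,n$ over
those composed of primes in $S'$, subject only to $dm\leq B$ and $en\leq B$.
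Bimultiplicativity and \eqref{eq:hilbert} give
\[
(as,bt)_S=(d,e)_S\leg{bn}d\leg{am}e.
\]

Consider first the terms with $d,n>z$. For fixed $e,m$, the sum over $d,n$ has
the shape in Lemma~\ref{lem:bilinear} with $X=B/m$ and $Y=B/e$, and it is empty
unless $X,Y>z$. These terms therefore contribute
\[
\ll\sum_{e,m\leq B}\frac{B^2(\log B)^2}{em\,z^{1/8}}\ll\frac{B^2}{(\log B)^2}.
\]
Fixing $d,n$ instead, we get the same bound for the terms with
$\min\{d,n\}\leq z$ and $e,m>z$.

The remaining terms are those with
\begin{equation}\label{eq:remaining}
\min\{d,n\}\leq z\quad\text{and}\quad\min\{e,m\}\leq z.
\end{equation}
In all three sums in the lemma we may ignore the $O(Bz^2)$ pairs with
$\min\{s,t\}\leq z^2$. For every other pair, at most one of $d,m$ and at most
one of $e,n$ is $\leq z$. Then \eqref{eq:remaining} holds if and only if
$d,e\leq z$ or $m,n\leq z$, and these two cases are disjoint. The first gives
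$D(S)$. By \eqref{eq:reciprocity}, the second gives $(a,b)_\R D(S')$.
\end{proof}

\subsection{Second step: average}

The next definition lets us treat $S$ and $S'$ together.

\begin{definition}
A random set of primes $S$ has \textit{type} $\kappa$ if the events $p\notin S$
are independent and their probabilities $\theta_p$ satisfy \eqref{eq:narrow}
and \eqref{eq:kappa}.
\end{definition}

With $f$ as in \eqref{eq:f}, the probability that $n$ has no prime factor in
$S$ is $f(n)$. Implied constants may now depend on $(\theta_p)$ and on
$\epsilon>0$. Every expectation below involves only finitely many primes.

\begin{lemma}\label{lem:average}
If $S$ has type $\kappa$ then
\[
\E D(S)=\sum_{s,t\leq B}\E[s,t]_S+O\big(B^2(\log B)^{\kappa-7/4+\epsilon}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:mean}, $[s,t]_S$ vanishes unless $s_S$ and $t_S$ are squares. Only
$O(Bz^{-1/2})$ integers up to $B$ have a square divisor exceeding $z$, so it
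suffices to bound
\[
\Delta=\E\sum_{\substack{s,t\leq B\\ s_S,\,t_S\leq z}}\big((as,bt)_S-[s,t]_S\big).
\]
We sort the terms according to $d=s_S$, $e=t_S$ and $R=\{p\in S:p\mid2de\}$.
Given $d,e$, there are at most two possible sets $R$, because $R$ contains all
prime factors of $de$. Put $r=1$ if $2\in R$ and $r=2$ otherwise, and let
$q=\prod_{p\in R}p^3\leq8z^6$.

The pair $(s,t)=(dm,en)$ gives rise to the data $(d,e,R)$ precisely when
$R\subseteq S$ and $rmn$ has no prime factor in $S$. This event has probability
$f(rmn)\prod_{p\in R}(1-\theta_p)$ if $\gcd(mn,q)=1$, and is impossible
otherwise. When it occurs, the primes of $S\setminus R$ do not divide $2st$, so
they contribute to neither symbol. Thus
\[
\Delta=\sum_{d,e\leq z}\sum_R\ \prod_{p\in R}(1-\theta_p)
\sum_{\substack{m\leq B/d,\ n\leq B/e\\ \gcd(mn,q)=1}}
f(rmn)\big((adm,ben)_R-[d,e]_R\big).
\]

By \eqref{eq:hilbert}, $(m,n)\mapsto(adm,ben)_R$ is a function on the group
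$((\Z/q\Z)^\times)^2$. Its mean is $[d,e]_R$ by the Chinese remainder theorem.
The factor at each odd $p\in R$ is a character of this group, up to a constant
sign. The factor at $2$, if present, depends only on $m,n$ modulo $8$. Fourier
expansion therefore writes $(adm,ben)_R-[d,e]_R$ as a linear combination of at
most $16$ functions $\chi(m)\psi(n)$, with coefficients of modulus at most $1$.
Here $\chi,\psi$ are Dirichlet characters modulo $q$, not both principal, and
they absorb the condition $\gcd(mn,q)=1$.

By symmetry, suppose that $\chi$ is non-principal. As $B$ is large and
$d\leq z$, Lemma~\ref{lem:twist} applies with $x=B/d$ and with $rn$ in place of
$n$. Using $f(rn)\leq f(n)$ and then Lemma~\ref{lem:LSD}, we find that
\[
\sum_{n\leq B/e}\psi(n)\sum_{m\leq B/d}f(rmn)\chi(m)
\ll\frac Bd(\log B)^{-3/4+\epsilon/2}\,\Phi(B/e)
\ll\frac{B^2}{de}(\log B)^{\kappa-7/4+\epsilon/2}.
\]
The lemma follows, since $\sum_{d,e\leq z}1/(de)\ll(\log\log B)^2$.
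\end{proof}

\subsection{Third step: evaluate}

\begin{lemma}\label{lem:evaluate}
If $S$ has type $\kappa$ then
\[
\sum_{s,t\leq B}\E[s,t]_S=\frac{B^2}{(\log B)^{2-2\kappa}}
\left(\frac1{\Gamma(\kappa)^2}
\prod_p\frac{\theta_p+(1-\theta_p)(2\mu_p-1)}{(1-1/p)^{2-2\kappa}}
+O\Big(\frac1{\log B}\Big)\right).
\]
\end{lemma}

\begin{proof}
By independence,
\[
\E[s,t]_S=\prod_pF_p(v_p(s),v_p(t)),\qquad
F_p(i,j)=\theta_p+(1-\theta_p)[p^i,p^j]_p\in[0,1].
\]
We compare this with $f(s)f(t)$ by the usual convolution argument. Define
$H_p(i,j)$ by
\begin{equation}\label{eq:H}
\sum_{i,j\geq0}F_p(i,j)X^iY^j=G_p(X)G_p(Y)\sum_{i,j\geq0}H_p(i,j)X^iY^j,
\end{equation}
and let $H(k,l)=\prod_pH_p(v_p(k),v_p(l))$. Then
\begin{equation}\label{eq:convolution}
\sum_{s,t\leq B}\E[s,t]_S=\sum_{k,l\geq1}H(k,l)\,\Phi(B/k)\,\Phi(B/l).
\end{equation}
The absolute values of the coefficients of
$1/G_p(X)=1-\theta_pX/(1-(1-\theta_p)X)$ have sum at most $2$, so
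$|H_p(i,j)|\leq4$. For odd $p$, \eqref{eq:mean} gives $F_p(0,0)=1$ and
$F_p(1,0)=F_p(0,1)=\theta_p$, whence $H_p(0,0)=1$ and $H_p(1,0)=H_p(0,1)=0$.
Therefore
\[
\sum_{k,l\geq1}\frac{|H(k,l)|}{(kl)^{3/4}}\ll\prod_{p>2}\big(1+O(p^{-3/2})\big)\ll1.
\]
Moreover, for all $k\geq1$ we have
\[
\Phi(B/k)=B(\log B)^{\kappa-1}\Big(\frac Kk+O\Big(\frac1{k^{3/4}\log B}\Big)\Big).
\]
For $k\leq\sqrt B$ this follows from Lemma~\ref{lem:LSD} and
$\log k\ll k^{1/4}$, and for $k>\sqrt B$ it follows from $\Phi(B/k)\leq B/k$.
So \eqref{eq:convolution} equals
\[
B^2(\log B)^{2\kappa-2}
\Big(K^2\sum_{k,l\geq1}\frac{H(k,l)}{kl}+O\Big(\frac1{\log B}\Big)\Big).
\]
Taking $X=Y=1/p$ in \eqref{eq:H} shows that
\[
K^2\sum_{k,l\geq1}\frac{H(k,l)}{kl}
=\frac1{\Gamma(\kappa)^2}\prod_p\Big(1-\frac1p\Big)^{2\kappa}
\sum_{i,j\geq0}\frac{F_p(i,j)}{p^{i+j}}.
\]
By \eqref{eq:mu}, the last sum is
$(1-1/p)^{-2}\big(\theta_p+(1-\theta_p)(2\mu_p-1)\big)$.
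\end{proof}

\subsection{Proof of Theorem~\ref{thm:analytic}}

Let $S$ be the random subset of $\cP$ in \eqref{eq:detector}. By
Lemma~\ref{lem:split},
\[
N(B,\cP)=\E D(S)+(a,b)_\R\,\E D(S')+O\big(B^2(\log B)^{-2}\big).
\]
By \eqref{eq:density} and the prime number theorem, $S$ and $S'$ have type
$\kappa$ with the following parameters:
\[
\begin{array}{c|c|c|c|c}
&\theta_p\text{ for }p\in\cP&\theta_p\text{ for }p\notin\cP&\lambda&\kappa\\ \hline
S&1/2&1&3/4&1-\varpi/2\\
S'&1/2&0&1/4&\varpi/2
\end{array}
\]
When $\theta_p$ is $1/2$, $1$ or $0$, the quantity
$\theta_p+(1-\theta_p)(2\mu_p-1)$ equals $\mu_p$, $1$ or $2\mu_p-1$
respectively. Hence Lemmas~\ref{lem:average} and~\ref{lem:evaluate} give the two
main terms. They also give the error term, because $\kappa\leq1-\varpi/2$ in
both cases.

Finally, by \eqref{eq:mu} the factor at $p$ in $c(\cP)$ is positive and has
logarithm $(\varpi-\one(p\in\cP))/p+O(p^{-2})$. The sum of these logarithms
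converges by \eqref{eq:density} and partial summation, so $c(\cP)>0$.\qed

\section{Class field theory}\label{s:cft}

Let $\cP_L$ be the set of primes outside $\cA_L$.

\begin{lemma}\label{lem:local}
Let $L,a,b$ be as in Theorem~\ref{thm:main} and let $s,t\in\N$. The conic
$C=C_{as,bt}$ satisfies $C(L)\neq C(\Q)$ if and only if $(as,bt)_p=1$ for all
$p\in\cP_L$.
\end{lemma}

\begin{proof}
If $C$ has a rational point then $C\cong\mathbb P^1_\Q$, and $C(L)\neq C(\Q)$
because $L\neq\Q$. So in every case $C(L)\neq C(\Q)$ is equivalent to
$C(L)\neq\varnothing$. By the Hasse--Minkowski theorem, this holds if and only
if the Hilbert symbol $(as,bt)_{L_w}$ is $1$ at every place $w$ of $L$. At the
infinite places this is guaranteed by the assumption on $a,b$.

Restriction multiplies the invariant of a local Brauer class by the degree of
the extension \cite[Chapter XIII, \S3]{SerreLocal}. Thus for $w\mid p$ we have
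\[
(as,bt)_{L_w}=(as,bt)_p^{[L_w:\Q_p]}.
\]
The degrees $[L_w:\Q_p]$ are the lengths of the orbits on $X_L$ of a
decomposition group at $p$. Hence the places above $p$ impose no condition if
$p\in\cA_L$, and impose the condition $(as,bt)_p=1$ otherwise.
\end{proof}

\begin{lemma}\label{lem:chebotarev}
The set $\cP_L$ satisfies \eqref{eq:density} with $\varpi=\delta_L$. If
$\delta_L=1$ then $\cA_L$ is finite and $L$ has a real place.
\end{lemma}

\begin{proof}
Chebotarev's theorem with the classical error term (see~\cite{LO}) states that
for a union $U$ of conjugacy classes of $G$,
\[
\sum_{\substack{p\leq x\text{ unramified}\\ \mathrm{Frob}_p\in U}}\log p
=\frac{\#U}{\#G}\,x+O_L\big(x\exp(-\gamma_L\sqrt{\log x})\big),
\]
where $\gamma_L>0$ depends only on $L$. At an unramified prime, a decomposition
group is generated by a Frobenius element. So the first claim follows on taking
$U$ to be the set of elements with an orbit of odd length.

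If $\delta_L=1$ then $U=G$, so $\cA_L$ contains only ramified primes. Complex
conjugation then also has an orbit of odd length. This orbit is a fixed point,
which gives a real place of $L$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

There are $B^2+O(B)$ pairs in the given quadrant. By Lemma~\ref{lem:local},
exactly $N(B,\cP_L)$ of them give a conic that is not Diophantine stable over
$L$. By Lemma~\ref{lem:chebotarev} we may apply Theorem~\ref{thm:analytic} with
$\varpi=\delta_L$ and $\epsilon=1/20$. Since $\delta_L\leq1$, its error term is
$O_L(B^2(\log B)^{-\delta_L-1/5})$.

If $\delta_L<1$ then $c_L=c(\cP_L)>0$, and the term involving $c^*(\cP_L)$ has
relative size $O_L((\log B)^{-(2-2\delta_L)})$.

If $\delta_L=1$ then the two main terms have the same order, and
$c^*(\cP_L)=c(\cP_L)\prod_{p\in\cA_L}(2\mu_p-1)$. Their sum is therefore
$c_LB^2/\log B$. In this case $L$ has a real place, so $(a,b)_\R=1$, and
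\eqref{eq:mu} shows that $c_L>0$.

In both cases
\[
N(B,\cP_L)=\frac{c_LB^2}{(\log B)^{\delta_L}}\big(1+O_L((\log B)^{-\eta_L})\big),
\]
and subtracting this from $B^2+O(B)$ proves the theorem.\qed

\end{document}
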